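\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sharp smoothing effects for the filtration equation]{Sharp smoothing effects for the filtration equation\\ with an arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\LL^q$-$\LL^\infty$ smoothing effect of $u_t=\Delta\phi(u)$ for every continuous increasing $\phi$, every $q\in[1,\infty)$ and every dimension. The Neumann problem is posed on any domain supporting a Gagliardo-Nirenberg-Sobolev inequality. Our estimate involves an explicit functional of $\phi$, and its constants are independent of $\phi$. On $\R^N$ and on domains of finite measure we prove a matching lower bound for each $\phi$, and hence a necessary and sufficient condition for uniform smoothing. The two-power smoothing theorem of Fotache and Muratori is a special case.
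\end{abstract}

\keywords{Filtration equation; Neumann problem; smoothing effects; Faber-Krahn inequality; level sets.}
\maketitle

\section{Introduction}

This paper concerns \emph{smoothing} estimates for the \emph{filtration equation} under homogeneous \emph{Neumann} conditions,
\begin{equation}\label{pb}
\begin{cases}
u_t=\Delta\phi(u) & \text{in }\Omega\times\R^+,\\
\frac{\partial\phi(u)}{\partial n}=0 & \text{on }\partial\Omega\times\R^+,\\
u(0)=u_0 & \text{in }\Omega,
\end{cases}
\end{equation}
on a possibly rough or unbounded domain $\Omega\subset\R^N$. Our only assumption on the nonlinearity is
\begin{equation}\label{phi}
\phi:\R\to\R\ \text{ is continuous and strictly increasing},\qquad \phi(0)=0 .
\end{equation}
In particular $\phi$ may be bounded, nonsmooth, or almost constant on long intervals.

Fotache and Muratori \cite[Theorem 2.1]{FM} treated $\phi\in C^1(\R)$ with
\begin{equation}\label{powers}
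\phi'(u)\ge c_1|u|^{m_1-1}\ \text{ for }0<|u|\le1,\qquad \phi'(u)\ge c_2|u|^{m_2-1}\ \text{ for }|u|>1,
\end{equation}
where $c_1,c_2>0$ and $m_1,m_2>1$. They proved that
\begin{equation}\label{FMest}
\|u(t)\|_\infty\le C\Big(t^{-\frac{N}{2q+N(m_i-1)}}\|u_0\|_q^{\frac{2q}{2q+N(m_i-1)}}+\|u_0\|_q\Big),
\end{equation}
with $i=2$ for $t<\|u_0\|_q^{2q/N}$ and $i=1$ afterwards. For $q=1$ and $t\to0$ they also exhibited a nonlinearity in this class for which \eqref{FMest} is optimal. Here we remove \eqref{powers} and find, up to constants, the optimal estimate for \emph{each} $\phi$, for all $q$ and all times.

We assume that $\Omega$ supports a \emph{Faber-Krahn} inequality: for some $C_F>0$ and $s_*\in(0,\infty]$,
\begin{equation}\label{FK}
\|f\|_2^2\le C_F\,|\{f\ne0\}|^{\frac2N}\,\|\nabla f\|_2^2
\end{equation}
for all $f\in H^1(\Omega)$ such that $|\{f\neq0\}|$ is finite and at most $s_*$. On $\R^N$ one can take $s_*=\infty$. Every domain admitted in \cite{FM} satisfies \eqref{FK}. Indeed, the Gagliardo-Nirenberg-Sobolev inequalities assumed there include
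\[
\|f\|_2\le C_S\,(\|\nabla f\|_2+\|f\|_2)^{\frac N{N+2}}\|f\|_1^{\frac2{N+2}} .
\]
With $s=|\{f\ne0\}|$, this gives $\|f\|_2\le C_S^{1+2/N}s^{1/N}(\|\nabla f\|_2+\|f\|_2)$, and the last term can be absorbed when $s$ is small.

\medskip
\textbf{Previous results.} Smoothing effects for power-like nonlinearities go back to B\'enilan and to V\'eron \cite{Ve}; the Euclidean theory of pure powers is presented in \cite{Vs}. For the Neumann problem, the sharp porous medium estimates are due to Grillo and Muratori \cite{GM}, and \cite{FM} extends them to \eqref{powers}. Other works allow more general operators, but keep a power-type structure. The theory in \cite{CH} gives power rates for abstract semigroups; \cite[Section 8.2]{VDQR} assumes $\phi'(u)\ge c|u|^{m-1}$ at infinity; \cite{BV} assumes two-sided bounds on $(\phi/\phi')'$; and \cite{BE,BDQ} deal with pure powers.

For arbitrary $\phi$, the closest result is the note of B\'enilan and Berger \cite{BB}. It gives a uniform estimate and characterizes the $\LL^1$-$\LL^\infty$ effect in the Euclidean setting, the condition for $N\ge3$ being $\int^\infty\phi^{-N/(N-2)}<\infty$. We know that note only at second hand, and we claim no novelty for the case $q=1$, $\Omega=\R^N$ in any dimension. Symmetrization \cite{Vsym} also applies to arbitrary $\phi$, but it leaves a radial problem to be solved. It also needs a P\'olya-Szeg\H{o} inequality (see \cite{MV}), which is not among our assumptions. To our knowledge, the two-sided estimates below are new for $q>1$ even on $\R^N$, and they are new for every $q$ for the Neumann problem under \eqref{FK}.

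Several of our tools are classical. We follow the mass lying above each level, as in kinetic formulations \cite{CP}, and iterate on levels in the manner of De Giorgi. Dyadic truncations are used as in \cite{BCLS,Ma}. The chain rule and the time-translation estimate of Section \ref{s:basic} adapt arguments of Alt and Luckhaus \cite{AL}. Integrating $\phi(u)$ in time is the Baiocchi-Duvaut device.

\medskip
\textbf{Organization of the paper.} Section \ref{s:res} contains the statements, with sharpness discussed in Section \ref{s:sharp}. Section \ref{s:basic} fixes the notion of solution and collects the level-set inequalities. The upper bounds are proved in Section \ref{s:upper} and the lower bounds in Section \ref{s:lower}.

\section{Statements of the main results}\label{s:res}

Fix $q\in[1,\infty)$. Given a floor $b\ge0$, put $\phi_b(j):=\phi(j\vee b)$. To each level $k>b$ we attach a number $\Lambda_b(k)\in[0,\infty)$. For $q=1$,
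\begin{equation}\label{L1}
\Lambda_b(k):=
\begin{cases}
\displaystyle\int_0^k[\phi(k)-\phi_b(j)]\,dj & N=1,\\[3mm]
\displaystyle\sup_{0<j<k}\ \inf_{K\ge k}\ \frac{\phi(K)-\phi_b(j)}{\log(eK/j)} & N=2,\\[3mm]
\displaystyle\Big(\int_0^\infty[\phi(j\vee k)-\phi(b)]^{-\frac N{N-2}}\,dj\Big)^{-\frac{N-2}N} & N\ge3 .
\end{cases}
\end{equation}
For $q>1$ we set $\Lambda_b(k):=\inf_{K\ge k}\ell_b(K)$, where
\begin{equation}\label{Lq}
\ell_b(K):=
\begin{cases}
K^{\frac{2q}N-1}[\phi(K)-\phi_b(0)] & q<\frac N2,\\[2mm]
\displaystyle\Big(\int_0^K\Big[\frac{\phi(K)-\phi_b(j)}{\log(eK/j)}\Big]^{\frac N2}\frac{dj}j\Big)^{\frac2N} & q=\frac N2,\\[3mm]
\displaystyle\Big(\int_0^K[\phi(K)-\phi_b(j)]^{\frac N2}\,j^{q-\frac N2-1}\,dj\Big)^{\frac2N} & q>\frac N2 .
\end{cases}
\end{equation}
In the last case $\ell_b$ is increasing, so $\Lambda_b=\ell_b$. In all cases $\Lambda_b(k)$ is nondecreasing in $k$ and nonincreasing in $b$. Solutions are understood as in Definition \ref{def}; for unbounded data see Remark \ref{rem:sol}.

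\begin{thm}[Smoothing]\label{main}
Assume \eqref{phi} and \eqref{FK}. There are constants $C_0=C_0(N,q)$ and $C=C(N,q,C_F)$, independent of $\phi$, with the following property. Let $R>0$, let $u$ solve \eqref{pb} with $\|(u_0)_+\|_q\le R$, and let $k>b\ge C_0\,s_*^{-1/q}R$ (so $b=0$ is allowed if $s_*=\infty$). Then
\begin{equation}\label{mainest}
t\,\Lambda_b(k)\ge C R^{\frac{2q}N}\quad\Longrightarrow\quad u(t)\le k\ \text{ a.e.\ in }\Omega .
\end{equation}
\end{thm}

Bounds from below follow by considering $-u$ and the nonlinearity $-\phi(-\,\cdot)$.

\begin{cor}[Two powers]\label{cor:powers}
Assume \eqref{phi} and \eqref{FK}. Let $\phi\in C^1(\R\setminus\{0\})$ satisfy \eqref{powers} with $m_1,m_2>1-2q/N$. Then \eqref{FMest} holds, with a constant depending only on $N,q,m_i,c_i,C_F,s_*$. If $m_1,m_2\ge1$, the constant can be taken independent of $q$.
\end{cor}

\subsection{Sharpness of the estimates}\label{s:sharp}

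\begin{thm}[Sharpness]\label{sharp}
Assume \eqref{phi} and let $R>0$. Suppose that either $\Omega=\R^N$ and $b=0$, or $|\Omega|<\infty$ and $b=\frac12|\Omega|^{-1/q}R$. There is $c=c(N,q,\Omega)>0$, independent of $\phi$ and $R$, with the following property. If $k>b$, $t>0$ and
\[
t\,\Lambda_b(k)<c\,R^{\frac{2q}N},
\]
then there is a nonnegative $u_0\in\LL^1(\Omega)\cap\LL^\infty(\Omega)$ with $\|u_0\|_q\le R$ such that every solution with datum $u_0$ satisfies $\|u(t)\|_\infty>k/4$.
\end{thm}

Let $\mathcal S(t,R)$ be the supremum of $\|u(t)\|_\infty$ over nonnegative solutions with $\|u_0\|_q\le R$. Put $\Lambda_b^{-1}(\lambda):=\inf\{k>b:\Lambda_b(k)\ge\lambda\}$, with $\inf\emptyset=\infty$. If $\Omega=\R^N$, or if $\Omega$ has finite measure and supports \eqref{FK}, the two theorems give
\[
\tfrac14\,\Lambda_{b_-}^{-1}\big(cR^{\frac{2q}N}/t\big)\ \le\ \mathcal S(t,R)\ \le\ \Lambda_{b_+}^{-1}\big(CR^{\frac{2q}N}/t\big)\qquad\forall\,t,R>0 .
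\]
Here $b_\pm=0$ on $\R^N$. In finite measure $b_\pm$ are fixed multiples of $R$; such a floor is unavoidable, since constants are solutions.

\begin{cor}[Characterization of smoothing]\label{cor:iff}
Let $\Omega=\R^N$, or let $\Omega$ have finite measure and support \eqref{FK}. Then $\mathcal S(t,R)<\infty$ for all $t,R>0$ if and only if $\Lambda_0(k)\to\infty$ as $k\to\infty$. For $q>1$ this means that $\ell_0(K)\to\infty$. For $q=1$ it means that
\[
\int_1^\infty j\,d\phi(j)=\infty\ \ (N=1),\qquad \frac{\phi(k)}{\log k}\to\infty\ \ (N=2),\qquad \int_1^\infty\phi^{-\frac N{N-2}}\,dj<\infty\ \ (N\ge3).
\]
\end{cor}

\begin{oss}[The critical line]
Let $\phi'(u)=u^{m-1}$ for $u\ge1$. The condition of Corollary \ref{cor:iff} holds if $m>1-2q/N$ and fails if $m<1-2q/N$. On the line $m=1-2q/N$ it holds exactly when $m\le0$ and $(N,q)\ne(2,1)$. If in that case $q>1$, then $\ell_0(K)^{N/2}$ grows like $\log K$, so that $\log\mathcal S(t,R)$ is of exact order $t^{-N/2}$ as $t\to0$.
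\end{oss}

\section{Weak solutions and basic properties}\label{s:basic}

\begin{den}\label{def}
Let $u_0\in\LL^1(\Omega)\cap\LL^\infty(\Omega)$. A \emph{solution} of \eqref{pb} is a bounded function $u\in C([0,\infty);\LL^1(\Omega))$ such that $u(0)=u_0$, $\nabla\phi(u)\in\LL^2(\Omega\times(0,T))$ for all $T>0$, and
\begin{equation}\label{weak}
\int_\Omega(u(t_2)-u(t_1))\,\xi=-\int_{t_1}^{t_2}\!\!\int_\Omega\nabla\phi(u)\cdot\nabla\xi
\end{equation}
for all $0\le t_1<t_2$ and all $\xi\in H^1(\Omega)\cap\LL^1(\Omega)\cap\LL^\infty(\Omega)$.
\end{den}

\begin{oss}\label{rem:sol}
The weak energy solutions of \cite{FM} with bounded data are solutions in this sense. Our upper bounds do not involve $\|u_0\|_\infty$. By truncating the datum, they therefore pass to the limit solutions of \cite{FM} with $u_0\in\LL^1\cap\LL^q$.

A solution exists for each $u_0\in \LL^1\cap\LL^\infty$ if $|\Omega|<\infty$ \cite[Proposition 3.4, Remark 3.7]{FM} or if $\Omega=\R^N$ \cite{BC,Vb}. (Surjectivity of $\phi$ is immaterial for bounded data.) We use existence only to turn Theorem \ref{sharp} into a lower bound for $\mathcal S$, and we never use uniqueness.
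\end{oss}

\begin{lem}[Chain rule]\label{chain}
Let $G$ be bounded, nondecreasing and Lipschitz. Let $\psi$ and $\zeta\ge0$ be bounded functions on $\Omega$ with gradients in $\LL^2$. Let $H(x,j)$ satisfy $\partial_jH=G(\phi(j)-\psi(x))$ and $H(\cdot,u_0)\in\LL^1(\Omega)$. If $\xi(t):=\zeta\,G(\phi(u(t))-\psi)$ vanishes outside a set of finite measure for each $t$, then
\[
\Big[\int_\Omega\zeta H(\cdot,u)\Big]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int_\Omega\nabla\phi(u)\cdot\nabla\xi .
\]
\end{lem}
\begin{proof}
Since $H$ is convex in $j$,
\[
\int_\Omega(u(t+h)-u(t))\,\xi(t)\le\Big[\int_\Omega\zeta H(\cdot,u)\Big]_t^{t+h}\le\int_\Omega(u(t+h)-u(t))\,\xi(t+h).
\]
Rewrite the outer terms by \eqref{weak}, divide by $h$, integrate over $(t_1,t_2)$ and let $h\downarrow0$. The outer terms have the same limit, by continuity of translations in $\LL^2$. The middle term converges because $u\in C([0,\infty);\LL^1)$.
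\end{proof}

For $j>0$ and $0<\alpha<\beta$ we write
\begin{gather*}
\mu(j,t):=|\{u(t)>j\}|,\qquad M(j,t):=\int_\Omega(u(t)-j)_+=\int_j^\infty\mu(i,t)\,di,\\
v_{\alpha,\beta}:=(u\wedge\beta-\alpha)_+,\qquad Z_{\alpha,\beta}:=(\phi(u\wedge\beta)-\phi(\alpha))_+ .
\end{gather*}

\begin{lem}[Level-set inequalities]\label{level}
The function $M(j,\cdot)$ is nonincreasing. Let $v=v_{\alpha,\beta}$, $Z=Z_{\alpha,\beta}$ and $D=\phi(\beta)-\phi(\alpha)$. For $t_1<t_2$, $h>0$ and $\zeta$ as in Lemma \ref{chain},
\begin{gather}
\int_{t_1}^{t_2}\|\nabla Z\|_2^2\,dt\le D\,[M(\alpha,t_1)-M(\beta,t_2)],\label{energy}\\
\int_\Omega(v(t_2)-v(t_1))\,\zeta+\int_{t_1}^{t_2}\!\!\int_\Omega\nabla Z\cdot\nabla\zeta\le\|\zeta\|_\infty[M(\beta,t_1)-M(\beta,t_2)],\label{trunc}\\
\int_0^\infty|\{u(t)\le\alpha,\ u(t+h)>\beta\}|\,dt\le\frac{3h\,M(\alpha,0)}{\beta-\alpha}.\label{pin}
\end{gather}
\end{lem}
\begin{proof}
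Lemma \ref{chain} with $\psi=0$ and $G(z)=(z\wedge\phi(\beta)-\phi(\alpha))_+$ gives
\[
-\int_\alpha^\beta\Big[\int_\Omega\zeta\,(u-j)_+\Big]_{t_1}^{t_2}d\phi(j)-\int_{t_1}^{t_2}\!\!\int_\Omega Z\,\nabla\phi(u)\cdot\nabla\zeta=\int_{t_1}^{t_2}\!\!\int_\Omega\zeta\,|\nabla Z|^2 .
\]
The choice $\zeta=1$ yields \eqref{energy}. For general $\zeta$, the right-hand side lies between $0$ and $\|\zeta\|_\infty$ times its value for $\zeta=1$. Dividing by $D$ and letting $\beta\downarrow\alpha$, we get
\[
0\le-\Big[\int_\Omega\zeta\,(u-\alpha)_+\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_{\{u>\alpha\}}\nabla\phi(u)\cdot\nabla\zeta\le\|\zeta\|_\infty[M(\alpha,t_1)-M(\alpha,t_2)].
\]
This proves the monotonicity of $M$. The left inequality at level $\alpha$ and the right one at level $\beta$ give \eqref{trunc}.

Now use \eqref{trunc} on $(t,t+h)$ with $\zeta=(Z(t+h)-Z(t))_+$. The first integrand is nonnegative, and it equals $(\beta-\alpha)D$ on the set $E_t$ appearing in \eqref{pin}. Hence, for a.e.\ $t$,
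\[
(\beta-\alpha)D\,|E_t|\le\int_0^h\|\nabla Z(t+\tau)\|_2\big(\|\nabla Z(t)\|_2+\|\nabla Z(t+h)\|_2\big)d\tau+D\,[M(\beta,t)-M(\beta,t+h)].
\]
By \eqref{energy}, the integral of the right-hand side over $t>0$ is at most $3hD\,M(\alpha,0)$.
\end{proof}

For $f\ge0$ let $f^*(s):=\inf\{\lambda\ge0:|\{f>\lambda\}|\le s\}$. The monotonicity of $M$ implies that $\|u_+(t)\|_p$ is nonincreasing for $1\le p\le\infty$, and that
\begin{equation}\label{conc}
\int_Eu(t)\le\inf_{j>0}\big[M(j,0)+j|E|\big]=U(|E|),\qquad U(s):=\int_0^s((u_0)_+)^* ,
\end{equation}
for $|E|<\infty$. Applied to $b-u$, it also shows that $u_0\ge b$ implies $u\ge b$, provided $b=0$ or $|\Omega|<\infty$.

From now on $\theta:=1-2/N$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N,q,C_F$. Let $0\le f\in H^1(\Omega)$, let $s>0$ with $2s\le s_*$, and put $f_s:=(f\wedge f^*(s)-f^*(2s))_+$. This function is nonzero on a set of measure at most $2s$, and equals $f^*(s)-f^*(2s)$ on a set of measure at least $s$. So \eqref{FK} gives
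\begin{equation}\label{dyadic}
(f^*(s)-f^*(2s))^2\le C s^{-\theta}\|\nabla f_s\|_2^2 .
\end{equation}

\begin{lem}[Capacity estimate]\label{lem:cap}
Let $N\ge2$, and suppose that $\mu(\alpha,t)\le s_0\le s_*$ for all $t$, with $0<s_0<\infty$. Put $\operatorname{cap}(s):=s^\theta$ if $N\ge3$, and $\operatorname{cap}(s):=[1+\log_+(s_0/s)]^{-1}$ if $N=2$, with $\operatorname{cap}(0)=0$. Then
\begin{equation}\label{cap}
[\phi(\beta)-\phi(\alpha)]\int_{t_1}^{t_2}\operatorname{cap}(\mu(\beta,t))\,dt\le C\,[M(\alpha,t_1)-M(\beta,t_2)].
\end{equation}
\end{lem}
\begin{proof}
Let $f=Z_{\alpha,\beta}(t)$, $s=\mu(\beta,t)>0$ and $s_n=2^{-n}s_0$. Let $n_0$ be the first index with $s_{n_0}<s$. Then $f^*(s_0)=0$ and $f^*(s_{n_0})=D:=\phi(\beta)-\phi(\alpha)$. By \eqref{dyadic} and the Cauchy-Schwarz inequality,
\[
D^2\le C\|\nabla f\|_2^2\sum_{n=1}^{n_0}s_n^{-\theta}\le \frac{C\|\nabla f\|_2^2}{\operatorname{cap}(s)} .
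\]
Now apply \eqref{energy}.
\end{proof}

\section{Smoothing estimates: proofs}\label{s:upper}

It is enough to prove Theorem \ref{main} for $b>0$, because $\Lambda_b(k)\to\Lambda_0(k)$ as $b\downarrow0$. For $q=1$ or $q>N/2$ this is read off from the definitions. For $1<q\le N/2$ it follows from
\begin{equation}\label{floor}
0\le\ell_0(K)-\ell_b(K)\le C\,k^{\frac{2q}N-1}\phi(b)\qquad\forall K\ge k>b .
\end{equation}
We may also assume that $\Lambda:=\Lambda_b(k)>0$. We take $C_0=1$, except in Section \ref{ss:low}, where it will be larger. Chebyshev's inequality gives
\begin{equation}\label{small}
\mu(b,t)\le(R/b)^q\le s_*/C_0\qquad\forall t\ge0 .
\end{equation}

\subsection{The case $q=1$}\label{ss:one}
The only properties of $R$ and $b$ used in this subsection are
\begin{equation}\label{H1}
\int_{\{u(t)>b\}}u(t)\le R\quad\forall t\ge0,\qquad R/b\le s_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} ($q=1$, $N=1$)]
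Let $G(z):=\int_{\phi(b)}^{(z\vee\phi(b))\wedge\phi(k)}\phi^{-1}$. Its maximum is $\int_b^kj\,d\phi(j)=\Lambda$. Lemma \ref{chain} gives
\[
\int_0^T\!\!\int_{\{b<u<k\}}u\,|\partial_x\phi(u)|^2\le\Lambda\,M(b,0)\le\Lambda R .
\]
Suppose that $\|u_+(T)\|_\infty>k$, so that $\mu(k,t)>0$ for $t\le T$. The set $\{u(t)\le b\}$ also has positive measure: $\mu(b,t)$ is finite and at most $s_*$, and \eqref{FK} forces $s_*<|\Omega|$ when $|\Omega|<\infty$. So for a.e.\ $t<T$ the locally absolutely continuous function $G(\phi(u(t)))$ takes both values $0$ and $\Lambda$. Therefore
\[
\Lambda^2\le\Big(\int_{\{b<u<k\}}u\,|\partial_x\phi(u)|\Big)^2\le R\int_{\{b<u<k\}}u\,|\partial_x\phi(u)|^2 .
\]
Integrating in time yields $T\Lambda\le R^2$.
\end{proof}

For $N\ge2$ we use a barrier for $M$. Inequality \eqref{cap} controls only averages, so we apply it on a time interval preceding the first contact with the barrier.

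\begin{lem}[Barrier]\label{barrier}
Let $N\ge2$, $0<k_0<k_1<\dots\to\infty$ and $d_i:=k_{i+1}-k_i$. Suppose that Lemma \ref{lem:cap} applies with $\alpha=k_0$. Let $Q\ge M(k_0,0)$ and $\gamma\in(0,1)$. Let $(\delta_i)$ be positive and summable, with $\delta_0=Q$ and $\delta_i\ge\gamma\delta_{i-1}$. Assume that
\[
[\phi(k_i)-\phi(k_{i-1})]\operatorname{cap}\Big(\frac{\delta_i}{2d_i}\Big)\ge F>0\qquad\forall i\ge1 .
\]
Then $M(k_1,T)\le\sum_{i\ge1}\delta_i$ whenever $T>CQ/(\gamma F)$.
\end{lem}
\begin{proof}
Put $B_i(t):=\sum_{l\ge i}\delta_l+Q(1-t/T)$. We claim that $M(k_i,t)<B_i(t)$ for all $i\ge0$ and $t\in[0,T]$. This is clear for $t=0$ and for $i=0$. It also holds for large $i$, as $u$ is bounded.

If the claim fails, there is thus a first time $t$ at which $M(k_i,t)=B_i(t)$ for some $i\ge1$. Then $B_i(t)\le Q$, so $\tau:=T\delta_i/(2Q)<t$. For $t'\in[t-\tau,t]$,
\[
d_i\,\mu(k_i,t')\ge M(k_i,t')-M(k_{i+1},t')\ge B_i(t)-B_{i+1}(t-\tau)=\delta_i/2 .
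\]
Inequality \eqref{cap} for the levels $k_{i-1}<k_i$ now gives
\[
\tau F\le C\,[B_{i-1}(t-\tau)-B_i(t)]=C(\delta_{i-1}+\delta_i/2)\le 2C\delta_i/\gamma .
\]
Hence $T\le4CQ/(\gamma F)$, which contradicts the hypothesis on $T$ if the constant there is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ($q=1$, $N\ge2$)]
Let $\lambda:=\Lambda/2$. If $N\ge3$, put $j_0:=b$. If $N=2$, choose $j_0\in[b,k)$ such that
\begin{equation}\label{j0}
\phi(K)-\phi(j_0)\ge\lambda\log(eK/j_0)\qquad\forall K\ge k .
\end{equation}
This is possible because replacing $j<b$ by $b$ increases the quotient in \eqref{L1}. By \eqref{H1}, Lemma \ref{lem:cap} applies to all $\alpha\ge j_0$ with $s_0=R/j_0$. Set $D:=\phi(k)-\phi(j_0)$ and $Q_n:=2^{-Nn}R$, and define $\kappa_n$ by $\phi(\kappa_n)=\phi(k)-2^{-n}D$.

We have $M(\kappa_0,t_0)\le Q_0$ with $t_0=0$. Suppose that $M(\kappa_n,t_n)\le Q_n$. Since $\Lambda>0$, the function $\phi$ is unbounded above. We can therefore define $k_0:=\kappa_n$ and $\phi(k_i):=\phi(\kappa_n)+2^{i-n-2}D$ for $i\ge1$. Then $k_1=\kappa_{n+1}$, $k_2=k$, and
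\[
\phi(k_i)-\phi(k_{i-1})\ge2^{i-n-3}D,\qquad\phi(k_{i+1})-\phi(j_0)\le2^iD\qquad\forall i\ge1 .
\]
Let $p_i:=d_i\,(\lambda/(2^iD))^{1/\theta}$ if $N\ge3$, and $p_i:=0$ if $N=2$. By \eqref{L1}, $\sum_{i\ge1}p_i\le1$. With $\gamma:=2^{-N-2}$, put
\[
\delta_0:=Q_n,\qquad\delta_i:=\gamma(\delta_{i-1}+Q_np_i),\qquad\text{so that}\quad\sum_{i\ge1}\delta_i\le\frac{2\gamma\, Q_n}{1-\gamma}\le Q_{n+1}.
\]
If $N\ge3$, then $\delta_i\ge\gamma Q_np_i$ gives $\operatorname{cap}(\delta_i/(2d_i))\ge c\,Q_n^\theta\lambda/(2^iD)$. If $N=2$, then $\delta_i=\gamma^i4^{-n}R$. Using \eqref{j0}, which also implies $D\ge\lambda$, we get
\[
\frac1{\operatorname{cap}(\delta_i/(2d_i))}\le\log\frac{ek_{i+1}}{j_0}+C(n+i)\le C(n+1)\frac{2^iD}\lambda .
\]
In both cases Lemma \ref{barrier} applies from time $t_n$, with $F=c\,2^{-n}Q_n^\theta\lambda/(n+1)$. Hence $M(\kappa_{n+1},t_{n+1})\le Q_{n+1}$, where
\[
t_{n+1}-t_n=C(n+1)\,2^nQ_n^{2/N}/\lambda=C(n+1)\,2^{-n}R^{2/N}/\lambda .
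\]
These increments are summable, so $M(k,t)=0$ for $t\ge CR^{2/N}/\Lambda$.
\end{proof}

\subsection{The case $q>\max\{1,N/2\}$}

\begin{proof}[Proof of Theorem \ref{main} ($q>\max\{1,N/2\}$)]
Suppose that $\|u_+(T)\|_\infty>k$. The function $f(s):=U(s)/s$ is nonincreasing, and $\|f\|_{\LL^q(\R^+)}\le CR$ by Hardy's inequality. Fix $j\in(0,k)$ and put $s_n:=2^{-n}|\{f>j\}|$. By \eqref{conc}, $\mu(j,t)\le s_0$ for all $t$.

Choose $\varepsilon>0$ with $\varepsilon N<1-N/(2q)$, and let $D(j):=\phi(k)-\phi_b(j)$. Define levels $k_n\uparrow k$ by
\[
k_0:=j\vee b,\qquad\phi(k_{n+1})-\phi(k_n)=g_n:=(1-2^{-\varepsilon})\,2^{-\varepsilon n}D(j).
\]
Since $\mu(k,t)>0$ for $t\le T$, the sets
\[
I_n:=\{t\in(0,T):\ \mu(k_n,t)\le s_n,\ \mu(k_{n+1},t)>s_{n+1}\}
\]
cover $(0,T)$. Let $Z=Z_{k_n,k_{n+1}}$. For a.e.\ $t\in I_n$, \eqref{FK} and \eqref{small} give $g_n^2s_{n+1}\le Cs_n^{2/N}\|\nabla Z(t)\|_2^2$. Moreover $M(k_n,t)\le U(s_n)$ on $I_n$, by \eqref{conc}. Applying \eqref{energy} with $t_1\in I_n$ tending to $\inf I_n$, we obtain $\int_{I_n}\|\nabla Z\|_2^2\le g_nU(s_n)$. Therefore $|I_n|\le Cs_n^{2/N}f(s_n)/g_n$, and
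\[
T D(j)\le C\sum_n2^{\varepsilon n}s_n^{2/N}f(s_n)\le C\sup_n\,2^{2\varepsilon n}s_n^{2/N}f(s_n).
\]
Since $f$ is nonincreasing, it follows that
\[
(TD(j))^{\frac N2}\le C\sum_n2^{(\varepsilon N-1)n}\int_{\{f>j\}}f(2^{-n}s)^{\frac N2}\,ds .
\]
Multiply by $j^{q-N/2-1}$ and integrate over $(0,k)$. By Fubini's theorem and H\"older's inequality,
\[
(T\Lambda)^{\frac N2}\le C\sum_n2^{(\varepsilon N-1)n}\int_0^\infty f(2^{-n}s)^{\frac N2}f(s)^{q-\frac N2}\,ds\le C\|f\|_q^q\sum_n2^{(\varepsilon N-1+\frac N{2q})n}\le CR^q .\qedhere
\]
\end{proof}

\subsection{The case $1<q\le N/2$}\label{ss:low}
Here $N\ge3$. We integrate the equation in time and estimate the resulting elliptic inequality. For this to be useful, the set $\{u(t)>K\}$ must not move too quickly, which is what \eqref{pin} guarantees.

\begin{lem}\label{single}
Let $b\le j<K$, $a:=j\vee\frac K2$, $L\ge1$ and $s>0$. Suppose that $C_0\ge96L$, that $M(a,0)\le LKs$, and that $\mu(K,t)\ge s$ for all $t\in(0,T)$. Then
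\[
T\,[\phi(K)-\phi(j)]\le CL^2\Big(Ks^{\frac2N}+\int_j^K\mu(i,0)^{\frac2N}\,di\Big).
\]
\end{lem}
\begin{proof}
By \eqref{cap}, $T[\phi(K)-\phi(a)]\le CLKs^{2/N}$. It remains to estimate $D:=\phi(a)-\phi(j)$ when $j<a=K/2$. Let $\tau:=T/(24L)$ and $w:=\int_0^TZ_{j,a}\,dt\in H^1(\Omega)$.

Integrate \eqref{pin}, for the levels $a<K$, over $h\in(0,\tau)$. We find $t\in(T/2,T)$ such that
\[
\int_0^\tau|\{u(t-h)\le a,\ u(t)>K\}|\,dh\le\frac{6Ls\tau^2}T=\frac{s\tau}4 .
\]
So the points of $\{u(t)>K\}$ at which $u(t-h)\le a$ for more than half of the $h\in(0,\tau)$ form a set of measure at most $s/2$. Consequently $w\ge\tau D/2$ on a set of measure at least $s/2$. On the other hand, \eqref{small} gives
\[
\sigma_0:=|\{w>\tau D/4\}|\le\frac{4\|w\|_1}{\tau D}\le96L\,\sup_t\mu(b,t)\le s_* .
\]
Let $\sigma_n:=2^{-n}\sigma_0$, and let $n_0\ge1$ be the first index with $\sigma_{n_0}<s/2$. Then $\sigma_{n_0}\ge s/4$ and $w^*(\sigma_{n_0})-w^*(\sigma_0)\ge\tau D/4$.

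Use \eqref{trunc} on $(0,T)$ for the levels $j<a$, taking for $\zeta$ the truncation $w_{\sigma_n}$, $n\ge1$. Since $|\{\zeta\ne0\}|\le2\sigma_n$,
\[
\|\nabla\zeta\|_2^2\le[w^*(\sigma_n)-w^*(2\sigma_n)]\Big(\int_j^a\mu(i,0)\wedge2\sigma_n\,di+M(a,0)\Big).
\]
Combine this with \eqref{dyadic} and sum over $1\le n\le n_0$. Since $0<\theta<1$, we have $\sum_n\sigma_n^{-\theta}(\mu\wedge2\sigma_n)\le C\mu^{2/N}$ for every $\mu\ge0$. Hence
\[
\frac{\tau D}4\le C\Big(\int_j^a\mu(i,0)^{\frac2N}\,di+s^{-\theta}M(a,0)\Big),
\]
and the assertion follows.
\end{proof}

The quantity to be iterated is
\begin{equation}\label{A}
A(\kappa,t):=\int_\Omega(u_+(t)^q-\kappa^q)_+=q\int_\kappa^\infty\mu(i,t)\,i^{q-1}di=q(q-1)\int_0^\infty M(K\vee\kappa,t)\,K^{q-2}dK .
\end{equation}
Fix $\Theta>1$ with $\Theta^{1-q}=2^{-N-1}$, and set $L:=2^{q+N}\Theta$ and $C_0:=96L$.

\begin{lem}\label{step}
Let $b\le\kappa<\kappa'$, and suppose that $\ell_\kappa(K)\ge\lambda>0$ for all $K\ge\kappa'$. If $A(\kappa,0)\le A$, then $A(\kappa',T)\le2^{-N}A$ whenever $T>CA^{2/N}/\lambda$.
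\end{lem}
\begin{proof}
Write $\tilde M(K):=M(K\vee\kappa,0)$. Fix $K\ge\kappa'$ and let $s:=\tilde M(K/2)/(LK)$. By \eqref{A}, $K^qs\le CA$. Suppose that $s>0$ and that $\mu(K,\cdot)\ge s$ on $(0,T)$. Lemma \ref{single} then gives, for all $j\in[0,K)$,
\begin{equation}\label{aux}
T\,[\phi(K)-\phi_\kappa(j)]\le C\Big(K^{1-\frac{2q}N}A^{\frac2N}+\int_{j\vee\kappa}^K\mu(i,0)^{\frac2N}\,di\Big).
\end{equation}
If $q<N/2$, H\"older's inequality bounds the last integral by
\[
A^{\frac2N}\Big(\int_0^Ki^{-\frac{2(q-1)}{N-2}}\,di\Big)^\theta=CK^{1-\frac{2q}N}A^{\frac2N}.
\]
If $q=N/2$, put $y=\log(K/j)$ and $g(y):=j\,\mu(j,0)^{2/N}\chi_{\{j>\kappa\}}$. Then $\|g\|_{\LL^q(\R^+)}^q\le A$, and the integral in \eqref{aux} equals $\int_0^yg$. We divide \eqref{aux} by $1+y$, take $\LL^q(dy)$ norms and apply Hardy's inequality. In both cases we obtain $T\ell_\kappa(K)\le CA^{2/N}$, contrary to the choice of $T$.

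Thus either $s=0$, in which case $M(K,T)=0$, or $\mu(K,t)<s$ for some $t<T$. In either case
\[
M(K,T)\le\Theta Ks+M(\Theta K,0)=\frac\Theta L\,\tilde M(K/2)+\tilde M(\Theta K)\qquad\forall K\ge\kappa' .
\]
The right-hand side is nonincreasing in $K$, so it bounds $M(K\vee\kappa',T)$ for every $K>0$. By \eqref{A},
\[
A(\kappa',T)\le\big(2^{q-1}\Theta/L+\Theta^{1-q}\big)A=2^{-N}A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ($1<q\le N/2$)]
For $\alpha\le\beta\le\infty$, define $\ell(K;\alpha,\beta)$ by \eqref{Lq}, with both $\phi$ and $\phi_b$ replaced by $\phi((\cdot\vee\alpha)\wedge\beta)$. Thus $\ell_\alpha(K)=\ell(K;\alpha,\infty)$ for $K>\alpha$. This quantity increases with the interval $[\alpha,\beta]$, is subadditive when the interval is split, and is continuous in $\alpha$. For $K\ge\beta$ it is continuous in $K$ and decreases to $0$.

Since $\ell(k;b,k)\ge\Lambda$, there is $K^*\ge k$ with $\ell(K^*;b,k)=\Lambda/2$. Choose $b=\kappa_0<\kappa_1<\dots<k$ such that $\ell(K^*;\kappa_n,k)=2^{-n-1}\Lambda$. Then
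\begin{align*}
\ell_{\kappa_n}(K)&\ge\ell(K;\kappa_n,\kappa_{n+1})\ge\ell(K^*;\kappa_n,\kappa_{n+1})\ge2^{-n-2}\Lambda&&\text{if }\kappa_{n+1}\le K\le K^*,\\
\ell_{\kappa_n}(K)&\ge\ell(K;k,\infty)\ge\ell_b(K)-\ell(K;b,k)\ge\Lambda/2&&\text{if }K\ge K^* .
\end{align*}
Repeated application of Lemma \ref{step} gives $A(\kappa_n,t_n)\le2^{-Nn}R^q$, where $t_0=0$ and $t_{n+1}-t_n=C\,2^{-n}R^{2q/N}/\Lambda$. Hence $A(k,t)=0$ for $t\ge CR^{2q/N}/\Lambda$.
\end{proof}

\subsection{Two powers: proof of Corollary \ref{cor:powers}}
Let $R=\|u_0\|_q>0$, $\nu_i:=m_i-1+2q/N$ and $\nu:=\nu_1\wedge\nu_2>0$. Put $h(K):=K^{\nu_1}$ for $K\le1$ and $h(K):=K^{\nu_2}$ for $K\ge1$. By \eqref{powers}, with constants now depending also on $m_i,c_i$,
\[
K^{\frac{2q}N-1}[\phi(K)-\phi(K/2)]\ge c\,h(K)\ge c\,h(k)(K/k)^\nu\qquad\forall K\ge k .
\]
Insert this in \eqref{L1}--\eqref{Lq} with $b=k/2$, choosing $j=k/2$ if $(N,q)=(2,1)$. In every case we obtain $\Lambda_{k/2}(k)\ge c\,h(k)$. So $u(t)\le k$ as soon as $k\ge2C_0s_*^{-1/q}R$ and $h(k)\ge CR^{2q/N}/t$. The same holds for $-u$, and inverting $h$ gives \eqref{FMest}.

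If $m_1,m_2\ge1$, let $b=k/2\ge(1\vee s_*^{-1})R$. Then \eqref{H1} holds with $R^qb^{1-q}$ in place of $R$. Section \ref{ss:one} therefore gives $u(t)\le k$ whenever $h(k)\ge C\,2^{2q/N}R^{2q/N}/t$, with $C\ge1$ independent of $q$. Since $\nu\ge2q/N$, the factor $(C\,2^{2q/N})^{1/\nu}$ is bounded uniformly in $q$. \qed

\section{Lower estimates: proofs}\label{s:lower}

Our data will equal $b$ outside a ball $B$, and will satisfy
\begin{equation}\label{fit}
u_0\ge b\ \text{ in }B,\qquad\|u_0\|_{\LL^q(B)}\le\varepsilon R,
\end{equation}
with $\varepsilon\le1/2$. Then $\|u_0\|_q\le R$ and $u\ge b$. If $|\Omega|<\infty$, \eqref{fit} implies $|B|\le(2\varepsilon)^q|\Omega|$. We can thus fix $\varepsilon=\varepsilon(q,\Omega)$ so that $\overline B\subset\Omega$ after a translation. We centre $B$ at the origin.

\subsection{The case $q=1$: proof of Theorem \ref{sharp}}
Let $\Gamma(s)$ be $-s$, $-\log s$ or $s^{-\theta}$, according as $N=1$, $N=2$ or $N\ge3$. Suppose that $K\ge k$, $a>0$, and that $\sigma>0$ satisfies
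\[
a\,\Gamma(\sigma(j))=\phi_b(j)+\text{const}\qquad\forall j\in[0,K].
\]
Let $V:\R^N\to[b,K]$ be radially nonincreasing, with $|\{V>j\}|=\sigma(j)$ for $b\le j<K$, and let $B:=\{V>b\}$. Then $\phi(V)$ is a truncated fundamental solution. Hence $\int\nabla\phi(V)\cdot\nabla\zeta\le C_Na$ for every $\zeta\in H_0^1(B)$ with $0\le\zeta\le1$. Moreover,
\[
X:=\int_0^K\sigma=\int_BV,\qquad Y:=\int_{k/2}^K\sigma=\int_B(V-k/2)_+ .
\]
We claim that for each $\lambda>\Lambda:=\Lambda_b(k)$ the parameters can be chosen so that
\begin{equation}\label{XY}
Y/a\ge c_N\,X^{2/N}/\lambda .
\end{equation}

If $N=1$, take $K=k$, $a=1$ and $\sigma(j)=\Lambda/k+\phi(k)-\phi_b(j)$. Then $X=2\Lambda$ and $Y\ge\Lambda/2$.

If $N\ge3$, take $a=1$ and $\sigma(j)=[\phi(k)+\phi_b(j)-2\phi(b)]^{-1/\theta}$. This is comparable to the integrand in \eqref{L1}, which is constant on $(0,k)$. Hence $Y\ge c_NX$, and $X^\theta\ge c_N/\lambda$ for large $K$.

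If $N=2$, take $a=2\lambda$ and $\sigma=e^{-\phi_b/a}$, and let $I:=\int_{k/2}^\infty\sigma\le\infty$. For each $j<k$ there is $K_j\ge k$ with $\phi(K_j)-\phi_b(j)\le\lambda\log(eK_j/j)$. Therefore
\[
\sigma(j)\le\sigma(K_j)\sqrt{eK_j/j}\le K_j\,\sigma(K_j)\sqrt{e/(jk)}\le2I\sqrt{e/(jk)} .
\]
It follows that $\int_0^{k/2}\sigma\le\sqrt{8e}\,I$, so $X\le6Y$ for large $K$. This proves the claim.

A dilation of $V$ by a factor $r$ multiplies $X$ and $Y$ by $r^N$, and $a$ by $r^{N-2}$. It therefore preserves \eqref{XY}, and we may assume that $X=\varepsilon R$. Take $u_0=V$. Apply Lemma \ref{chain} with $\zeta=1$, $\psi=\phi(V)$, $G(z)=-\min\{z_-/\delta,1\}$ and $H(\cdot,V)=0$. Since $u\ge b$, we have $\xi(\tau)\in H^1_0(B)$ for a.e.\ $\tau$. Since $G$ is nondecreasing,
\[
-\int_\Omega\nabla\phi(u)\cdot\nabla\xi\le-\int_\Omega\nabla\phi(V)\cdot\nabla\xi\le C_Na .
\]
Letting $\delta\downarrow0$ gives $\int_\Omega(V-u(t))_+\le C_Nat$. If $u(t)\le k/2$, then $Y/a\le C_Nt$. But \eqref{XY} with $\lambda=cR^{2/N}/t$ gives $Y/a\ge c_N\varepsilon^{2/N}t/c$. This is a contradiction if the constant $c$ in the statement is small enough. \qed

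\subsection{The case $q>1$: proof of Theorem \ref{sharp}}
We use the following form of Krylov's maximum principle (\cite{Kr}; see also \cite[Theorem 7.1]{Li}). Let $y\in W^{2,1}_{N+1}(B\times(0,t))$ be continuous up to the boundary. Suppose that $\partial_\tau y\le a(x,\tau)\Delta y$ a.e., where $a$ is measurable and lies between two positive constants. Then $y$ attains its maximum on the parabolic boundary.

\smallskip
\emph{Step 1: a profile.} Choose $K\ge k$ with $t\,\ell_b(K)<cR^{2q/N}$. We construct a positive nonincreasing function $\rho$ on $(0,K]$ such that
\begin{equation}\label{rho}
\phi(K)-\phi_b(j/2)\le K\rho(K)+\int_j^K\rho\quad\forall j\in(0,K],\qquad\int_0^K\rho^{\frac N2}j^{q-1}\,dj\le C\,\ell_b(K)^{\frac N2}.
\end{equation}
If $q<N/2$, take $\rho\equiv[\phi(K)-\phi(b)]/K$.

If $q>N/2$, take $\rho(j)=2[\phi(K)-\phi_b(j/4)]/j$. The first inequality follows by integrating over $(j,2j)$ when $j\le K/2$, and from the term $K\rho(K)$ otherwise. The second follows by a change of variables.

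If $q=N/2$, put
\[
D(z):=\phi(K)-\phi_b(Ke^{-z}),\qquad g(z):=\sup_{z'\ge z}\frac{D(z')}{1+z'},\qquad\rho(j):=\frac2j\,g\Big(\log\frac Kj\Big).
\]
The function $g$ is nonincreasing. Since $D$ is nondecreasing, so is $(1+z)g(z)$, and hence $\rho$ is nonincreasing. Moreover,
\[
D(z+\log2)\le2(1+z)g(z)\le2g(0)+2\int_0^zg,\qquad g(z)^q\le q\int_z^\infty\frac{D(z')^q}{(1+z')^{q+1}}\,dz' .
\]
The first bound gives the first part of \eqref{rho}. Integrating the second in $z$ gives the other part.

\smallskip
\emph{Step 2: the datum.} Let $b':=b$ if $b>0$. If $b=0$, choose $b'\in(0,K)$ with $\phi(b')\le K\rho(K)$. Set
\[
r(j)^2:=20Nt\,\rho(j\vee b'),\qquad B:=B_{r(b')},\qquad u_0(x):=|\{j\in(0,K):r(j)>|x|\}|\quad\text{for }x\in B,
\]
and $u_0:=b$ elsewhere. Then $b'\le u_0\le K$ in $B$, and $u_0=K$ in $B_{r(K)}$. By \eqref{rho}, $\|u_0\|_{\LL^q(B)}^q\le C(t\,\ell_b(K))^{N/2}$. Thus \eqref{fit} holds if $c$ is small.

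Let $P\in W^{2,\infty}(B)$ be the radial solution of $\Delta P=u_0/2$ with $P(0)=0$. The radial solution of $\Delta p=\chi_{B_r}$ with $p(0)=0$ is nonnegative, and is at least $r^2/(2N)$ outside $B_r$. By superposition, $P(x)\ge t\int_j^K\rho$, where $j=u_0(x)$ for $x\in B$ and $j=b'$ for $x\in\partial B$. By \eqref{rho}, the function $\Psi:=\phi(K)-2K\rho(K)-P/t$ satisfies $\Psi(x)\le\phi_b(j/2)-K\rho(K)$. Hence
\begin{equation}\label{Psi}
\Psi\le\phi_b(u_0/2)\ \text{ in }B,\qquad\Psi\le\phi(b)\ \text{ on }\partial B .
\end{equation}

\smallskip
\emph{Step 3: comparison.} Let $w(\tau):=\int_0^\tau\phi(u)$. By \eqref{weak}, $\Delta w(\tau)=u(\tau)-u_0$. Since $b\le u\le K$, interior elliptic regularity gives $w\in W_p^{2,1}(B\times(0,t))$ for all $p<\infty$. Put $y:=\tau\Psi-w$. By \eqref{Psi}, $y\le0$ on the parabolic boundary.

We have $\Delta y\ge u_0/2-u$, and so $u\ge(b\vee\frac{u_0}2)-(\Delta y)_+$. By \eqref{Psi} and the uniform continuity of $\phi$ on $[0,K]$, for each $\delta>0$ there is $C_\delta>0$ such that
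\[
\partial_\tau y=\Psi-\phi(u)\le\delta+C_\delta(\Delta y)_+\le2\delta+a\,\Delta y .
\]
Here $a:=C_\delta$ on $\{\Delta y>0\}$ and $a:=\delta/(1+\|\Delta y\|_\infty)$ elsewhere. The maximum principle gives $y\le2\delta\tau$. Letting $\delta\downarrow0$, we conclude that $w(t)\ge t\Psi$.

\smallskip
\emph{Step 4: conclusion.} Let $r=r(K)$ and $W:=t\phi(K)-w(t)\ge0$. In $B_r$ we have $\Delta W=K-u(t)$. On $\partial B_r$, Step 3 gives
\[
W\le2tK\rho(K)+P=\Big(\frac1{10}+\frac14\Big)\frac{Kr^2}N<\frac{3Kr^2}{8N}.
\]
If $u(t)\le K/4$, then $\Delta W\ge3K/4$ in $B_r$. The mean of $W$ on $\partial B_r$ would then be at least $W(0)+3Kr^2/(8N)$, a contradiction. Thus $\|u(t)\|_\infty>K/4\ge k/4$. \qed

\subsection{Proof of Corollary \ref{cor:iff}}
If $\Lambda_0$ is bounded, then so is $\Lambda_b\le\Lambda_0$, and Theorem \ref{sharp} gives $\mathcal S(t,R)=\infty$ for small $t$. By Theorem \ref{main}, it remains to show that $\Lambda_0\to\infty$ implies $\Lambda_b\to\infty$ for each $b$, and to identify the condition when $q=1$.

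For $1<q\le N/2$ the implication follows from \eqref{floor}. For $q>\max\{1,N/2\}$ it follows from $\ell_0\le C(\ell_b+b^{2q/N-1}\phi(b))$.

Let $q=1$. If $N=1$, then $\Lambda_b(k)=\int_b^kj\,d\phi(j)$. If $N=2$, then $\Lambda_0(k)\le\liminf_{K\to\infty}\phi(K)/\log K$; when this limit is infinite, the choice $j=b+1$ in \eqref{L1} shows that $\Lambda_b\to\infty$. If $N\ge3$ and $\int_1^\infty\phi^{-1/\theta}=\infty$, then $\Lambda_0\equiv0$. If that integral converges, then $k\,\phi(k)^{-1/\theta}\to0$ by monotonicity, and $\Lambda_b\to\infty$. \qed

\end{document}
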